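\documentclass[11pt]{amsart}

\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[margin=1.25in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\err}{\mathrm{err}}
\newcommand{\dist}{\mathrm{dist}}

\title{Squaring the plane with unequal squares of bounded size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Pach and Tardos, and independently Richter and Wirth, proved that a tiling of the plane by pairwise incongruent equilateral triangles must contain arbitrarily small tiles. We show that squares behave differently, and find the exact threshold: the plane can be tiled by pairwise incongruent squares with side lengths in $[1,C]$ if and only if $C>2$. Our tilings are limits of the squarings associated with a growing sequence of electrical networks. The lower bound comes from a rigidity theorem: among locally finite tilings of the plane by squares, only the Pythagorean ones have no side that is a union of sides of other tiles.
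\end{abstract}

\maketitle

\section{\large {\bf Introduction}}

A tiling by squares is called {\em perfect} if no two of its tiles are congruent. Around 1940, Sprague \cite{sprague} and Brooks, Smith, Stone and Tutte \cite{bsst} found perfect tilings of a square, and repeated enlargement of such a tiling yields a perfect tiling of the whole plane \cite[Section 2.4]{gs}. Much later, Henle and Henle \cite{henle} tiled the plane using exactly one square of each positive integer side length. All of these tilings of the plane contain arbitrarily large squares.

For equilateral triangles, the sizes cannot be kept under control. Scherer \cite{scherer} showed that a tiling of the plane by pairwise incongruent equilateral triangles has no smallest tile. Answering a question of Nandakumar, Pach and Tardos \cite{pt} and Richter and Wirth \cite{rw} proved that such a tiling contains arbitrarily small tiles. For squares, the examples above show that a lower bound alone is no obstacle, so the corresponding problem is two-sided: is there a perfect tiling of the plane by squares whose side lengths are bounded away from both zero and infinity? We know of no earlier answer. We show that there is one, and we determine how narrow the range of sizes can be.

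\begin{theorem}\label{thm:main}
Fix $C\ge 1$. The plane has a perfect tiling by squares with all side lengths in $[1,C]$ if and only if $C>2$. Moreover, given $C>2$ and a countable set $\cR\subset\R$, the tiling may be chosen so that no two distinct tiles have side lengths whose ratio lies in $\cR$.
\end{theorem}

In particular, the side lengths may be taken pairwise incommensurable. By a theorem of Dehn \cite{dehn}, the squares in a finite tiling of a rectangle have commensurable sides, so in this case no rectangle is a union of two or more tiles.

The impossibility for $C\le 2$ follows from a rigidity statement with no hypothesis on sizes. For distinct $a,b>0$, the translates of $[0,a]^2$ and of $[a,a+b]\times[0,b]$ by the lattice generated by $(a,b)$ and $(b,-a)$ tile the plane. These tilings, and their images under isometries, are called {\em Pythagorean}.

\begin{theorem}\label{thm:rigid}
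Suppose that in a locally finite tiling of the plane by squares, no side of a tile is the union of one or more sides of other tiles. Then the tiling is Pythagorean.
\end{theorem}

Thus a tiling with side lengths in $[1,2)$ either is Pythagorean or contains two squares with a common side. Tilings with no common sides are called {\em unilateral}. They have been classified under symmetry assumptions when the number of sizes is small; see \cite[Section 2.4]{gs} and \cite{mms,five}. Our proof of Theorem~\ref{thm:rigid} has the same outline as the arguments of \cite{pt,rw} for triangles: local geometry forces the side length to satisfy a mean value identity, and recurrence then forces periodicity.

For the construction we use the correspondence between squarings and planar electrical networks from \cite{bsst}, which Benjamini and Schramm \cite{bs} carried over to infinite graphs. The tiling by unit squares corresponds to a linear potential on $\Z^2$. If one face of $\Z^2$ receives a diagonal resistor, then the largest current becomes exactly twice the smallest. We add diagonals one at a time, each very far from its predecessors. This keeps the ratio close to two, and each new diagonal can be placed so as to destroy a prescribed coincidence between two currents. The device of obtaining an infinite squaring from a growing sequence of networks with convergent potentials appears in work of Addario-Berry and Leavitt \cite{abl} on random maps. Our networks and the convergence we need are different, and we give full proofs.

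The paper is laid out as follows. Section~\ref{sec:prelim} introduces the networks, computes the effect of a single diagonal, and turns harmonic functions into tilings. Section~\ref{sec:growth} describes the growth procedure and its limit. Theorem~\ref{thm:rigid} is proved in Section~\ref{sec:rigid}, and the two halves are assembled in Section~\ref{sec:proof}. Some open problems are collected in Section~\ref{sec:questions}.

\section{\large {\bf Preliminaries: networks, dipoles, and squarings}}\label{sec:prelim}

\subsection{Terminology}
A {\em tiling} is a family of closed squares of positive side length, called tiles, which have disjoint interiors and cover $\R^2$. It is {\em locally finite} if each bounded set meets finitely many tiles. By comparing areas, a family of squares with disjoint interiors and side lengths in a compact subset of $(0,\infty)$ is always locally finite.

Write $\bi=(1,0)$ and $\bj=(0,1)$. The {\em axial edges} and the {\em diagonals} are the elements of
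\[
\cA=\{(x,x+\bi),(x,x+\bj):x\in\Z^2\}
\qquad\text{and}\qquad
\cB=\{(x,x+\bi+\bj):x\in\Z^2\},
\]
respectively. For $D\subset\cB$, let $G_D$ be the plane graph with vertex set $\Z^2$ and edge set $\cA\cup D$. Given $u:\Z^2\to\R$ and $e=(x,y)\in\cA\cup\cB$, set
\[
\nabla u(e)=u(y)-u(x),\qquad \chi_e=\mathbf{1}_{\{y\}}-\mathbf{1}_{\{x\}}.
\]
The Laplacian of $G_D$ is given by
\[
L_Du=\sum_{e\in\cA\cup D}\nabla u(e)\,\chi_e .
\]
Equivalently, $L_Du(x)$ is the sum of $u(x)-u(y)$ over the neighbours $y$ of $x$ in $G_D$. We call $u$ {\em harmonic on $G_D$} if $L_Du=0$. The notation $e\to\infty$ means that $e$ eventually leaves every finite set of edges.

\subsection{Dipole potentials}\label{ssec:dipoles}
Say that $u$ has {\em finite energy} if $\sum_{e\in\cA}\nabla u(e)^2<\infty$. In that case $\nabla u(e)\to0$ as $e\to\infty$ in $\cA\cup\cB$, since each diagonal increment is a sum of two axial ones. Let $\cH$ be the space of finite-energy functions modulo constants. Unless we say otherwise, we use the representative that vanishes at the origin.

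For finite $D\subset\cB$, the form
\[
\cE_D(u,v)=\sum_{e\in\cA\cup D}\nabla u(e)\nabla v(e)
\]
makes $\cH$ a Hilbert space, on which $u\mapsto\nabla u(e)$ is continuous for each $e\in\cA\cup\cB$. There is therefore a unique $w^D_e\in\cH$ such that
\begin{equation}\label{eq:riesz}
\cE_D(w^D_e,u)=\nabla u(e)\qquad\text{for all }u\in\cH.
\end{equation}
This is the potential of a unit current between the ends of $e$, whether or not $e$ is an edge of $G_D$. Taking $u=\mathbf{1}_{\{x\}}$, and then $u=w^D_f$, gives
\begin{equation}\label{eq:recip}
L_Dw^D_e=\chi_e,\qquad \nabla w^D_e(f)=\nabla w^D_f(e),\qquad \nabla w^D_e(e)>0.
\end{equation}
We abbreviate $w_e=w^{\emptyset}_e$. By \eqref{eq:riesz} we have $\cE_\emptyset(w^D_e,u)=\nabla u(e)-\sum_{c\in D}\nabla w^D_e(c)\nabla u(c)$ for all $u\in\cH$, and hence
\begin{equation}\label{eq:resolvent}
w^D_e=w_e-\sum_{c\in D}\nabla w^D_e(c)\,w_c .
\end{equation}

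By translation invariance, $R=\nabla w_d(d)$ is the same for every diagonal $d$.\footnote{This is the effective resistance across a face of $\Z^2$. It is known to equal $2/\pi$, but its value plays no role here.} Set
\[
\kappa=\frac{1}{1+R},\qquad I=[\kappa,2\kappa].
\]
The following computation is the source of the constant $2$ in our construction.

\begin{lemma}\label{lem:single}
We have $1\in I$. Furthermore, $1-2\kappa\nabla w_d(e)\in I$ for all $d\in\cB$ and $e\in\cA$.
\end{lemma}

\begin{proof}
We may take $d=(p,q)$ with $p=(0,0)$ and $q=(1,1)$. Write $w=w_d$. By uniqueness, $w$ is invariant under exchanging the two coordinates. For the same reason, after adding a suitable constant, $w(q-x)=-w(x)$ for all $x$. It follows that
\[
w(p)=-R/2,\qquad w(\bi)=w(\bj)=0,\qquad w(q)=R/2.
\]
So $\nabla w=R/2$ on each of the four sides of the face containing $d$. These four edges show that $R=\cE_\emptyset(w,w)\ge R^2$. Thus $0<R\le1$, which gives $1\in I$.

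The equations $L_\emptyset w(q)=1$ and $L_\emptyset w(p)=-1$, together with the symmetry in the coordinates, show that $\nabla w=-(1-R)/2$ on each of the other four axial edges incident to $p$ or $q$.

Now let $g(x)=w(x+\bi)-w(x)$. This function tends to zero at infinity, and it is harmonic for $G_\emptyset$ outside $\{p,q,p-\bi,q-\bi\}$. At these four points it takes the values $R/2\ge0$ and $-(1-R)/2\le0$. By the maximum principle, $g$ lies between these two values everywhere. The same holds in the direction $\bj$. For $e\in\cA$ we therefore have
\[
\kappa=1-\kappa R\;\le\;1-2\kappa\nabla w(e)\;\le\;1+\kappa(1-R)=2\kappa. \qedhere
\]
\end{proof}

\subsection{Squarings of the plane}\label{ssec:squarings}
The next lemma is the construction of \cite{bsst}. We include a proof because we need the squares to fill the entire plane.

\begin{lemma}\label{lem:squaring}
Let $D\subset\cB$ be finite or infinite, and let $\varphi$ be harmonic on $G_D$. Suppose that the numbers $\nabla\varphi(e)$, $e\in\cA\cup D$, lie in a compact subset of $(0,\infty)$. Then there is a tiling $(Q_e,\,e\in\cA\cup D)$ of the plane in which $Q_e$ has side length $\nabla\varphi(e)$.
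\end{lemma}

\begin{proof}
Draw the vertex $(m,n)$ at the point $(m-n,m+n)$, so that every edge points upward. Write $e^-$ and $e^+$ for the faces of $G_D$ to the left and to the right of $e$. There is a function $\xi$ on the faces such that
\[
\xi(e^+)-\xi(e^-)=\nabla\varphi(e)\qquad\text{for all }e\in\cA\cup D.
\]
Indeed, it suffices to check that the prescribed increments sum to zero around each vertex. This says that $\nabla\varphi$ has the same sum over incoming edges as over outgoing edges, which is harmonicity. For $e=(x,y)$ define the square
\[
Q_e=[\xi(e^-),\xi(e^+)]\times[\varphi(x),\varphi(y)].
\]

Fix $h\in\R\setminus\varphi(\Z^2)$, and call the edge $(x,y)$ {\em cut} if $\varphi(x)<h<\varphi(y)$. The cut edges are exactly those whose squares meet the horizontal line at height $h$.

In our drawing each face of $\Z^2$ is a diamond. It has two left edges and two right edges, and its bottom and top vertices lie in a common column $\{m-n=c\}$. Along each column, $\varphi$ increases from $-\infty$ to $+\infty$. Hence column $c$ contains exactly one diamond $F_c$ whose bottom value is below $h$ and whose top value is above $h$. No other diamond of this column has a cut edge on its boundary or inside it.

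Exactly one left edge and one right edge of $F_c$ are cut, and so is its diagonal if that belongs to $D$. The cut right edge of $F_c$ is a left edge of a diamond in column $c+1$, so it is the cut left edge of $F_{c+1}$. The cut edges can thus be listed as $(e_k,\,k\in\Z)$ with $e_k^+=e_{k+1}^-$ for all $k$. The intervals $[\xi(e_k^-),\xi(e_k^+)]$ are laid end to end and have lengths bounded below, so they tile $\R$.

This holds for all but countably many $h$. The squares therefore have disjoint interiors and dense union. They form a locally finite family, so their union is closed and equals $\R^2$.
\end{proof}

\section{\large {\bf Growing the network}}\label{sec:growth}

Let $\ell(m,n)=m+n$. A {\em stage} is a pair $(D,\varphi)$ in which $D\subset\cB$ is finite, $\varphi$ is harmonic on $G_D$ and vanishes at the origin, and $\varphi-\ell$ has finite energy. Its {\em error} is
\[
\err(D,\varphi)=\sup_{e\in\cA\cup D}\dist(\nabla\varphi(e),I).
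\]
For example, $(\emptyset,\ell)$ is a stage, and it has error zero by Lemma~\ref{lem:single}.

We pass from one stage to the next by the usual rank-one formula for inserting a resistor. Given a stage $(D,\varphi)$ and $d\in\cB\setminus D$, put
\[
t_d=\frac{\nabla\varphi(d)}{1+\nabla w^D_d(d)},\qquad \varphi^d=\varphi-t_d\,w^D_d .
\]
Then $\nabla\varphi^d(d)=t_d$, so that
\[
L_{D\cup\{d\}}\varphi^d=L_D\varphi^d+t_d\chi_d=-t_d\chi_d+t_d\chi_d=0.
\]
Thus $(D\cup\{d\},\varphi^d)$ is again a stage. The growth procedure rests on two propositions. The first says that a distant diagonal does little harm, and the second says that one can be found which removes any given coincidence.

\begin{proposition}\label{prop:far}
Fix a stage $(D,\varphi)$. As $d\to\infty$ in $\cB$, we have $t_d\to2\kappa$ and $\varphi^d\to\varphi$ pointwise. Moreover,
\[
\limsup_{d\to\infty}\,\err(D\cup\{d\},\varphi^d)\le\err(D,\varphi).
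\]
\end{proposition}

\begin{proposition}\label{prop:break}
Fix a stage $(D,\varphi)$, distinct edges $e,f\in\cA\cup D$, and $r\in\R$ with $\nabla\varphi(e)=r\nabla\varphi(f)$. Then $\nabla\varphi^d(e)\ne r\nabla\varphi^d(f)$ for infinitely many $d\in\cB\setminus D$.
\end{proposition}

\begin{proof}[Proof of Proposition~\ref{prop:far}]
For each fixed $e\in\cA\cup\cB$, reciprocity \eqref{eq:recip} and finiteness of energy give
\begin{equation}\label{eq:decay}
\nabla w^D_d(e)=\nabla w^D_e(d)\longrightarrow0\qquad\text{as }d\to\infty.
\end{equation}
Since $D$ is finite and each $\nabla w_c$ is bounded, \eqref{eq:resolvent} and \eqref{eq:decay} imply that
\begin{equation}\label{eq:uniform}
\sup_{e\in\cA\cup\cB}|\nabla w^D_d(e)-\nabla w_d(e)|\longrightarrow0.
\end{equation}
In particular $\nabla w^D_d(d)\to R$. Also $\nabla\varphi(d)\to2$, because $\varphi-\ell$ has finite energy. Hence $t_d\to2\kappa$. Now \eqref{eq:decay} shows that $\nabla\varphi^d(e)\to\nabla\varphi(e)$ for each fixed $e$. Both functions vanish at the origin, so $\varphi^d\to\varphi$ pointwise.

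It remains to bound the error. The finitely many edges of $D$ are covered by pointwise convergence. On the new edge, $\nabla\varphi^d(d)=t_d\to2\kappa\in I$. On axial edges, \eqref{eq:uniform} and Lemma~\ref{lem:single} give
\[
\nabla\varphi^d(e)=\nabla\varphi(e)-2\kappa\nabla w_d(e)+o(1),
\]
uniformly over $e\in\cA$. Fix $\delta>0$, and consider the sets
\[
\{e\in\cA:|\nabla\varphi(e)-1|>\delta\}\qquad\text{and}\qquad\{e\in\cA:2\kappa|\nabla w_d(e)|>\delta\}.
\]
The first is finite. The second is a translate of a fixed finite set, and it moves to infinity with $d$. So for all but finitely many $d$ the two sets are disjoint.

If $e$ is outside the second set, then $\nabla\varphi^d(e)$ is within $\delta+o(1)$ of $\nabla\varphi(e)$. If $e$ is outside the first, then $\nabla\varphi^d(e)$ is within $\delta+o(1)$ of $1-2\kappa\nabla w_d(e)$, which lies in $I$ by Lemma~\ref{lem:single}. In either case
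\[
\dist(\nabla\varphi^d(e),I)\le\err(D,\varphi)+\delta+o(1).
\]
Since $\delta$ was arbitrary, the result follows.
\end{proof}

For Proposition~\ref{prop:break}, we need to know that two dipoles cannot hide each other from the rest of the network.

\begin{fact}\label{fact:five}
Let $D\subset\cB$, and let $u:\Z^2\to\R$ have finite, non-empty support. Then $L_Du$ is non-zero at five or more vertices.
\end{fact}

\begin{proof}
Let $B=[m_1,m_2]\times[n_1,n_2]$ be the smallest axis-parallel box containing the support of $u$. Let $(m_2,n)$ be the point of the support with first coordinate $m_2$ for which $n$ is least. The only neighbours of $(m_2+1,n)$ that can lie in $B$ are $(m_2,n)$ and $(m_2,n-1)$, and $u$ vanishes at the latter. Therefore
\[
L_Du(m_2+1,n)=-u(m_2,n)\ne0.
\]
The family of graphs $G_D$ is preserved by exchanging the coordinates and by the map $x\mapsto-x$. We thus find a point where $L_Du\ne0$ just outside each of the four sides of $B$. These four points are distinct, since each has exactly one coordinate outside its range in $B$. Finally,
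\[
\sum_{x}u(x)L_Du(x)=\sum_{e\in\cA\cup D}\nabla u(e)^2>0,
\]
so there is a fifth such point inside $B$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:break}]
Let $u=w^D_e-rw^D_f$. By the definition of $\varphi^d$ and by \eqref{eq:recip},
\[
\nabla\varphi^d(e)-r\nabla\varphi^d(f)=-t_d\,\nabla u(d).
\]
By Proposition~\ref{prop:far}, $t_d\ne0$ for all but finitely many $d$. It therefore suffices to show that $\nabla u(d)\ne0$ for infinitely many $d\in\cB$.

Suppose otherwise. Then for every $c\in\Z$ the sequence $k\mapsto u(c+k,k)$ is eventually constant as $k\to+\infty$ and as $k\to-\infty$. Call its two limits $\alpha_c^+$ and $\alpha_c^-$. Since $u$ has finite energy,
\[
u(c+1+k,k)-u(c+k,k)\longrightarrow0\qquad\text{as }|k|\to\infty,
\]
so neither limit depends on $c$. For all but finitely many $c$ the whole sequence is constant, so the two limits have a common value $\alpha$. It follows that $u-\alpha$ has finite support.

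On the other hand, $L_D(u-\alpha)=\chi_e-r\chi_f$. This function is not identically zero, because $e$ and $f$ do not have the same pair of endpoints, and it is supported on at most four vertices. This contradicts Fact~\ref{fact:five}.
\end{proof}

We can now run the procedure and pass to the limit.

\begin{corollary}\label{cor:limit}
Fix $\eta>0$ and a non-empty countable set $\cR\subset\R$. There are $D\subset\cB$ and a function $\varphi$, harmonic on $G_D$, such that for all distinct $e,f\in\cA\cup D$ and all $r\in\cR$,
\[
\kappa-\eta\le\nabla\varphi(e)\le2\kappa+\eta
\qquad\text{and}\qquad
\nabla\varphi(e)\ne r\nabla\varphi(f).
\]
\end{corollary}

\begin{proof}
List the vertices of $\Z^2$ as $z_1,z_2,\ldots$. Let $((e_j,f_j,r_j),\,j\ge1)$ be a sequence of triples $(e,f,r)$, with $e,f\in\cA\cup\cB$ distinct and $r\in\cR$, in which every such triple occurs infinitely often. Write
\[
\tau_j(u)=\nabla u(e_j)-r_j\nabla u(f_j).
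\]

Starting from $(D_0,\varphi_0)=(\emptyset,\ell)$, we construct stages $(D_j,\varphi_j)$ with $D_{j-1}\subset D_j$. Call $j$ {\em active} if $e_j,f_j\in\cA\cup D_{j-1}$. For each $j\ge1$ we require that
\begin{enumerate}
\item[(a)] $\err(D_j,\varphi_j)\le\err(D_{j-1},\varphi_{j-1})+2^{-j}\eta$;
\item[(b)] $|\varphi_j(z_i)-\varphi_{j-1}(z_i)|\le2^{-j}$ for all $i\le j$;
\item[(c)] $|\tau_i(\varphi_j)-\tau_i(\varphi_{j-1})|\le2^{-j}|\tau_i(\varphi_i)|$ for all active $i<j$;
\item[(d)] $\tau_j(\varphi_j)\ne0$ if $j$ is active.
\end{enumerate}
If $j$ is not active, or if $\tau_j(\varphi_{j-1})\ne0$, we keep the previous stage. Otherwise we set $(D_j,\varphi_j)=(D_{j-1}\cup\{d\},\varphi_{j-1}^d)$ for a suitable diagonal $d$. The right-hand sides in (c) are positive, by (d) at earlier steps. So by Proposition~\ref{prop:far}, conditions (a), (b) and (c) hold for all but finitely many $d$. By Proposition~\ref{prop:break}, condition (d) holds for infinitely many $d$. A suitable choice therefore exists.

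By (b), the functions $\varphi_j$ converge pointwise to a limit $\varphi$. Let $D=\bigcup_jD_j$. The set of edges of $G_{D_j}$ at any given vertex is eventually constant, so $\varphi$ is harmonic on $G_D$. By (a), every stage has error at most $\eta$, which gives the bounds on $\nabla\varphi$.

Finally, fix distinct $e,f\in\cA\cup D$ and $r\in\cR$. The triple $(e,f,r)$ occurs at some active index $i$. By (c) and (d),
\[
|\tau_i(\varphi)|\ge\Big(1-\sum_{j>i}2^{-j}\Big)|\tau_i(\varphi_i)|>0. \qedhere
\]
\end{proof}

\section{\large {\bf Rigidity of the Pythagorean tilings}}\label{sec:rigid}

Throughout this section we fix a tiling satisfying the hypotheses of Theorem~\ref{thm:rigid}, and we write $s(Q)$ for the side length of a tile $Q$.

The corners of tiles form a locally finite set, whose complement is connected. Any point of this complement is either interior to a tile or lies on a segment common to exactly two tiles, and such tiles have parallel sides. So all tiles have parallel sides, and we take these to be horizontal and vertical.

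Let $\sigma$ be a side of a tile $Q$, and let $p$ be an endpoint of $\sigma$. By local finiteness, exactly one tile $Q'\ne Q$ contains a non-trivial subsegment of $\sigma$ ending at $p$. If $p$ is a corner of $Q'$, we say that $\sigma$ is {\em flush at $p$}, and we call $Q'$ a {\em flush neighbour} of $Q$. We orient the sides of each tile clockwise.

\begin{lemma}\label{lem:pinwheel}
Each side of a tile is flush at exactly one of its endpoints. Within a given tile, either all four sides are flush at their final endpoints, or all four are flush at their initial endpoints.
\end{lemma}

\begin{proof}
A side that was flush at both ends would be a union of sides of the tiles across it, contrary to hypothesis. So a tile $Q$ has at most four pairs $(\sigma,p)$ with $\sigma$ flush at $p$.

On the other hand, at each corner of $Q$ at least one of the two sides is flush. To see this, let $p$ be the top left corner, and suppose that the top side is not flush at $p$. Then $p$ is interior to the bottom side of some tile, which covers a half-disc above $p$. The tile adjoining the left side of $Q$ next to $p$ cannot enter this half-disc, so it has a corner at $p$.

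There are therefore exactly four such pairs, one for each side and one for each corner. If one side is flush at its final endpoint, then the next side is not flush at its initial endpoint, and so is flush at its final one. Continuing around $Q$ proves the lemma.
\end{proof}

Call a tile {\em positive} in the first case of Lemma~\ref{lem:pinwheel} and {\em negative} in the second. Write $NQ$, $EQ$, $SQ$ and $WQ$ for the flush neighbours of $Q$ across its top, right, bottom and left sides. The flush neighbour relation is symmetric, so $S=N^{-1}$ and $W=E^{-1}$. Two adjacent tiles traverse their common segment in opposite directions, so flush neighbours have opposite signs.

\begin{lemma}\label{lem:meanvalue}
The maps $N$ and $E$ commute, and every tile $Q$ satisfies
\[
4s(Q)=s(NWQ)+s(NEQ)+s(SEQ)+s(SWQ).
\]
\end{lemma}

\begin{proof}
Reflecting the tiling exchanges the two signs and preserves both assertions, so it is enough to consider a positive tile $Q$. Let $p$ be its top left corner. The left side of $Q$ is flush at $p$, so the top sides of $WQ$ and $Q$ meet at $p$ and together form a segment $J$.

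The top side of $Q$ is flush at its right end. Since $WQ$ is negative, its top side is flush at its left end. Thus $J$ is the union of the bottom sides of the tiles directly above it. The leftmost of these tiles is $NWQ$ and the rightmost is $NQ$. By hypothesis, there are at least two of them.

The bottom side of each of these tiles is flush at one end, and that end must be a corner of $WQ$ or of $Q$. It cannot be $p$, because the top side of $Q$ is not flush at $p$. So it is an endpoint of $J$, and hence there are exactly two tiles directly above $J$. These two have a common corner on $J$, which makes them flush neighbours. We conclude that
\[
WNQ=NWQ\qquad\text{and}\qquad s(WQ)+s(Q)=s(NWQ)+s(NQ).
\]

Quarter turns preserve signs. Applying them shows that for each pair $(X,Y)$ among $(W,N)$, $(N,E)$, $(E,S)$ and $(S,W)$,
\[
XYQ=YXQ\qquad\text{and}\qquad s(XQ)+s(Q)=s(YXQ)+s(YQ).
\]
When we add the four identities for $s$, the terms $s(XQ)$ on the left cancel the terms $s(YQ)$ on the right. This leaves the stated formula.
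\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rigid}]
Fix a positive tile $Q$, and let $Q_{i,j}=E^iN^jQ$ for $i,j\in\Z$. By Lemma~\ref{lem:meanvalue}, the positive function $(i,j)\mapsto s(Q_{i,j})$ is harmonic for the random walk with steps $(\pm1,\pm1)$. On each of the two parity classes of $i+j$, this is a copy of simple random walk on $\Z^2$. It is recurrent, so its positive harmonic functions are constant.

Hence $s(Q_{i,j})$ equals a constant $a$ when $i+j$ is even and a constant $b$ when $i+j$ is odd. We have $a\ne b$, since otherwise $Q$ and $EQ$ would have a common side.

Translate so that $Q=[0,a]^2$. As $Q$ is positive, $EQ=[a,a+b]\times[0,b]$. As $EQ$ is negative,
\[
NEQ=Q+(a,b)\qquad\text{and}\qquad SEQ=Q+(b,-a).
\]
The same relations hold at every $Q_{i,j}$ with $i+j$ even. The tiling therefore contains all translates of $Q$ and of $EQ$ by the lattice generated by $(a,b)$ and $(b,-a)$. These tiles have total area $a^2+b^2$ per period, which is the covolume of the lattice. They leave no room for any other tile, so the tiling is Pythagorean.
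\end{proof}

\section{\large {\bf Proof of Theorem~\ref{thm:main}}}\label{sec:proof}

Suppose first that $C>2$. Choose $\eta\in(0,\kappa)$ with $2\kappa+\eta\le C(\kappa-\eta)$, and apply Corollary~\ref{cor:limit} to the set $\cR\cup\{1\}$. Lemma~\ref{lem:squaring} turns the resulting harmonic function into a tiling of the plane with side lengths in $[\kappa-\eta,2\kappa+\eta]$. No two distinct tiles have side lengths whose ratio lies in $\cR\cup\{1\}$. Scaling by $1/(\kappa-\eta)$ gives the required tiling.

Conversely, suppose that a perfect tiling has all its side lengths in $[1,2]$. It is then locally finite. No two tiles have a common side, since they would be congruent. Nor is any side the union of sides of two or more other tiles, since two different numbers in $[1,2]$ have sum greater than $2$. By Theorem~\ref{thm:rigid} the tiling is Pythagorean. It then has only two sizes of tile, which is a contradiction. \qed

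\section{\large {\bf Further Questions}}\label{sec:questions}

\begin{enumerate}
\item Are there perfect tilings of rectangles with arbitrarily many squares in which the ratio of the largest side length to the smallest stays bounded? If so, how small can the bound be? Our argument does not apply, because it needs unlimited room for new diagonals.

\item Can the side lengths in Theorem~\ref{thm:main} all be rational, for some value of $C$? The theorem shows only that the opposite extreme is possible.

\item Our procedure does not say where the diagonals go, or how many are needed. Is there a stage $(D,\varphi)$, necessarily with finitely many diagonals, whose increments are already pairwise distinct?

\item Is there a random perfect tiling of the plane by squares, with side lengths in a fixed interval $[1,C]$, whose law is invariant under translations? Within our construction this would require a positive density of diagonals, and hence a quantitative form of Proposition~\ref{prop:break}.

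\item What is the analogue of the threshold $2$ for a half-plane, a quadrant, or a strip?
\end{enumerate}

\begin{thebibliography}{99}

\bibitem{abl}
L.~Addario-Berry and N.~Leavitt,
{\em Random infinite squarings of rectangles},
arXiv:1405.2870, 2014.

\bibitem{bs}
I.~Benjamini and O.~Schramm,
{\em Random walks and harmonic functions on infinite planar graphs using square tilings},
Ann. Probab. {\bf 24} (1996), 1219--1238.

\bibitem{bsst}
R.~L.~Brooks, C.~A.~B.~Smith, A.~H.~Stone and W.~T.~Tutte,
{\em The dissection of rectangles into squares},
Duke Math. J. {\bf 7} (1940), 312--340.

\bibitem{dehn}
M.~Dehn,
{\em \"Uber Zerlegung von Rechtecken in Rechtecke},
Math. Ann. {\bf 57} (1903), 314--332.

\bibitem{gs}
B.~Gr\"unbaum and G.~C.~Shephard,
{\em Tilings and Patterns},
W.~H.~Freeman, New York, 1987.

\bibitem{henle}
F.~V.~Henle and J.~M.~Henle,
{\em Squaring the plane},
Amer. Math. Monthly {\bf 115} (2008), 3--12.

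\bibitem{mms}
H.~Martini, E.~Makai and V.~Soltan,
{\em Unilateral tilings of the plane with squares of three sizes},
Beitr\"age Algebra Geom. {\bf 39} (1998), 481--495.

\bibitem{pt}
J.~Pach and G.~Tardos,
{\em Tiling the plane with equilateral triangles},
arXiv:1805.08840, 2018.

\bibitem{rw}
C.~Richter and M.~Wirth,
{\em Tilings of convex sets by mutually incongruent equilateral triangles contain arbitrarily small tiles},
Discrete Comput. Geom. {\bf 63} (2020), 169--181.

\bibitem{scherer}
K.~Scherer,
{\em The impossibility of a tesselation of the plane into equilateral triangles whose sidelengths are mutually different, one of them being minimal},
Elem. Math. {\bf 38} (1983), 1--4.

\bibitem{sprague}
R.~Sprague,
{\em Beispiel einer Zerlegung des Quadrats in lauter verschiedene Quadrate},
Math. Z. {\bf 45} (1939), 607--608.

\bibitem{five}
{\em Unilateral and equitransitive tilings by squares of five sizes},
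arXiv:2612.08705, 2026.

\end{thebibliography}

\end{document}
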